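\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SNR}{{\rm SNR}}
\newcommand{\SINR}{{\rm SINR}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{The Average Rate of Poisson Cellular Networks with Arbitrary Fading -- A Competing--Clocks Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the formulas of Di Renzo, Guidotti, and Corazza for the average downlink rate of a Poisson cellular network. Each Base Station (BS) is given a random clock, and the noise is given one more. In a single--tier network, the unknown term of the rate formula is, up to a known factor, the probability that one of three independent random variables is the smallest. Their distributions follow from the area of a disk. The proof needs neither the distribution of the serving distance nor any conditioning on that distance. It uses no probability generating functional and no incomplete gamma or hypergeometric function. The results are obtained in their original generality, with noise, arbitrary fading on the useful and interfering links, and any number of tiers having different densities, powers, biases, and path--loss exponents.
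\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} average rate of a cellular downlink depends on a useful signal and an interference that are not independent. The association rule couples them, since choosing a serving BS also clears a region of interferers. Handling this coupling is a main task in every derivation of the rate.

\subsection{Stochastic Geometry Formulas for the Average Rate}
When the BSs form a Poisson Point Process (PPP), the rate can be computed exactly. Andrews, Baccelli, and Ganti \cite{ABG} did so for one tier, and Jo \emph{et al.} \cite{Jo} for several tiers with biased association. Both works integrate the coverage probability over its threshold. Di Renzo, Guidotti, and Corazza \cite{DGC} instead expressed the rate through the Moment Generating Functions (MGFs) of the channel gains. Their main results, \cite[Theorem 1]{DGC} for one tier and \cite[Theorem 2]{DGC} for many, give the rate as a two--fold integral for any fading distribution.

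\subsection{Proofs of the Rate Formula: State of the Art and Paper Contribution}
The proof in \cite{DGC} takes the density of the serving distance from \cite{Jo}, conditions on that distance, and applies Hamdi's lemma \cite{Hamdi}. It then quotes a formula for the interference from an annulus and expands the incomplete gamma function that appears in it.

Shorter derivations of the central step are available. B{\l}aszczyszyn, Karray, and Keeler \cite[Proposition 7 and Corollary 8]{BKK} condition on the smallest propagation loss, apply the Probability Generating Functional (PGFL) of the remaining points, and integrate by parts. Ganti and Haenggi \cite[Lemmas 1 and 3]{GH} compute the PGFL of the distances relative to the serving one, either by conditioning or by the Campbell--Mecke theorem. These two works are the closest to ours, and their arguments, adapted and combined with Hamdi's lemma, give the shortest earlier route to the rate formula that we know. The treatments in \cite{Primer}, \cite{ElSawy}, and \cite{Trigui} also condition on the serving distance and then evaluate the transform of the interference outside a disk.

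We replace these stages by the calculation of one probability in two ways. Every BS, including the serving one, receives a clock that rings \emph{no later than} its path loss. Consequently, if the first clock to ring does so exactly at its path loss, then it belongs to the serving BS. This lets us describe association and interference by a single event of the unconditioned PPP.

The formulas are those of \cite{DGC}, and several ingredients of the proof are also known. The integral for the logarithm is Frullani's, used as in \cite{Hamdi}. Reading a Laplace transform as the survival probability of an exponential variable is classical, and it reverses the Rayleigh fading argument of \cite{BBM}. The effect of random scaling on Poisson path losses is described in \cite{Haenggi} and \cite[Lemma 1]{BKK}. Poisson races are an established tool in other settings, \emph{e.g.}, \cite{LiElGamal}, \cite{Yehudayoff}. Our contribution is the capped clock (\ref{eq:clock}) and the identity (\ref{eq:second}) that it yields. To our knowledge, they have not been used for this problem before.

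\subsection{Paper Organization}
Section \ref{sec:model} fixes the model. Sections \ref{sec:single} and \ref{sec:multi} state the single--tier and multi--tier results, Section \ref{sec:check} works out an example, and Section \ref{sec:conclusion} concludes. The two theorems are proved in Appendices \ref{app:single} and \ref{app:multi}.

\section{System Model and Problem Statement}\label{sec:model}
The model is that of \cite[Sec. II]{DGC}.

\emph{Notation}: The MGF of $X\ge0$ is $\E\{e^{-sX}\}$. We write $\E\{X;F\}$ for $\E\{X\mathbf{1}_F\}$, and $\Gamma(\cdot)$ for the gamma function. We set $a/0=\infty$ for $a>0$. All sums and integrals that we interchange have non--negative terms, so Tonelli's theorem applies.

\subsection{Network and Channel Model}
There are $T$ independent tiers. The BSs of tier $q$ form a homogeneous planar PPP of density $\lambda_q>0$. They have transmit power $P_q>0$, bias $B_q>0$, and path--loss exponent $\alpha_q>2$. The terminal is at the origin, and $d_b$ is its distance from BS $b$. The noise power is $\sigma_N^2>0$, and $\SNR_q=P_q/\sigma_N^2$.

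Each BS $b$ of tier $q$ carries a power gain $g_b\ge0$ with MGF $\cM_{q,I}$, which applies when that BS interferes. If tier $t$ serves the terminal, the useful link has a separate gain $h_t\ge0$ with MGF $\cM_{t,0}$. The gains are independent of each other and of the positions. They have unit mean, and their distributions are otherwise arbitrary.

We use one result on point processes, the marking theorem \cite[Sec. 5.2]{Kingman}. It states that if the points of a planar PPP of density $\lambda$ receive independent marks of law $\mu$, independently of the positions, then the pairs (position, mark) form a PPP of mean measure $\lambda\,dx\otimes\mu$. Thus, a set of measure $m$ is empty with probability $e^{-m}$, and the configurations in disjoint sets are independent.

\subsection{Tier and BS Association}
Let $q(b)$ be the tier of BS $b$. The terminal is served by the BS that maximizes $P_{q(b)}B_{q(b)}d_b^{-\alpha_{q(b)}}$. This BS is almost surely unique and depends on the positions only. We give it the index $0$. Its interfering gain $g_0$ does not affect the received signal, but it will be useful in the proof.

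\subsection{Problem Statement}
When $q(0)=t$, the Signal--to--Interference--plus--Noise Ratio is
\begin{equation}
\SINR=\frac{P_t h_t d_0^{-\alpha_t}}{\sigma_N^2+\sum_{b\ne0}P_{q(b)}g_b d_b^{-\alpha_{q(b)}}}.
\end{equation}
The quantity to be computed is
\begin{equation}\label{eq:rate}
\cR=\E\{\ln(1+\SINR)\}=\sum_{t=1}^T\tilde\cR_t,\qquad
\tilde\cR_t=\E\{\ln(1+\SINR);\,q(0)=t\}.
\end{equation}
Equations (6) and (7) of \cite{DGC} are these same expectations, written as integrals over the serving distance.

\section{Single--Tier Cellular Networks}\label{sec:single}
Let $T=1$ and omit the tier index. Let $g$ denote a generic interfering gain.

\begin{theorem}[{\cite[Theorem 1]{DGC}}]\label{thm:single}
Define $\cZ_I(z)=\cM_I(z)+\cT_I(z)$, where
\begin{equation}\label{eq:T}
\cT_I(z)=\Gamma\Big(1-\frac2\alpha\Big)\sum_{k=0}^{\infty}\frac{z^{k+1}\,\E\{g^{k+1}e^{-zg}\}}{\Gamma\big(2-\frac2\alpha+k\big)}.
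\end{equation}
Then
\begin{equation}\label{eq:R}
\cR=\int_0^\infty\big[1-\cM_0(\SNR\,y)\big]\frac{\cG_I(y)}{y}\,dy,
\end{equation}
with
\begin{equation}\label{eq:G}
\cG_I(y)=\frac{1}{\cZ_I(\SNR\,y)}\left[1-\frac\alpha2\,y\int_0^\infty\xi^{\frac\alpha2-1}e^{-\pi\lambda\cZ_I(\SNR\,y)\xi}\,e^{-y\xi^{\alpha/2}}\,d\xi\right].
\end{equation}

\emph{Proof}: See Appendix \ref{app:single}. \hfill$\Box$
\end{theorem}

\begin{remark}
The proof gives each term a meaning. After a common change of time, $\pi\lambda\cM_I$ and $\pi\lambda\cT_I$ are the rates of two independent exponential clocks, and $\pi\lambda\cZ_I$ is the rate of their minimum. The bracket in (\ref{eq:G}) is the probability that this minimum precedes the clock of the noise. \hfill$\Box$
\end{remark}

\subsection{Interference--Limited Scenario}
\begin{corollary}[{\cite[Corollary 3]{DGC}}]\label{cor:nonoise}
If $\sigma_N^2=0$, then
\begin{equation}
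\cR=\int_0^\infty\frac{1-\cM_0(z)}{\cZ_I(z)}\,\frac{dz}{z}.
\end{equation}

\emph{Proof}: In the notation of Appendix \ref{app:single}, we now have $\SINR=h/Y$ with $Y=\sum_{b\ne0}g_b\ell_0/\ell_b$, which is almost surely positive. Step 1 gives $\cR=\int_0^\infty[1-\cM_0(z)]\,\E\{e^{-zY}\}\,dz/z$. Steps 2 and 3, with the clock $N$ omitted, give $\cM_I(z)\E\{e^{-zY}\}=\PP\{A<C\}=\cM_I(z)/\cZ_I(z)$. \hfill$\Box$
\end{corollary}

\subsection{PGFL--Based vs. Clock--Based Proofs: A Comparison}
All the proofs start from the same integral for the logarithm. Table \ref{tab} lists what each requires afterwards. The earlier routes must describe the network as seen from a selected serving BS, and must then evaluate a radial integral. The present proof does neither. Its one added device is an exponential variable for each BS and for the noise. The beta integral serves only to write $\cT_I$ as the series (\ref{eq:T}).

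\begin{table}[!t]
\caption{Tools used to prove the rate formula}\label{tab}
\centering
\begin{tabular}{|p{2.1cm}|p{4.2cm}|p{4.6cm}|p{3.7cm}|}
\hline
Task & Proof in \cite{DGC} & Route through \cite{BKK}, \cite{GH} & This paper\\
\hline
Serving BS & Density of its distance and conditional law of the other BSs & The same, or the Campbell--Mecke theorem & The inequality $\tau_b\le\ell_b$\\
\hline
Interference & Quoted MGF for an annulus & PGFL and a radial integral & The area of a disk\\
\hline
Series (\ref{eq:T}) & Incomplete gamma identities & Integration by parts and an incomplete gamma expansion & One beta integral\\
\hline
\end{tabular}
\end{table}

\section{Multi--Tier Cellular Networks}\label{sec:multi}
With $T$ tiers, the race has $2T+1$ independent competitors in place of three. Let $\cT_{q,I}$ be the function (\ref{eq:T}) for the exponent and the interfering gains of tier $q$, and let $\cZ_{q,I}=\cM_{q,I}+\cT_{q,I}$.

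\begin{theorem}[{\cite[Theorem 2]{DGC}}]\label{thm:multi}
Fix a tier $t$, and put
\begin{equation}
c_q=\frac{P_qB_q}{P_tB_t},\qquad
\tilde\cZ_I^{(t,q)}(y)=c_q^{2/\alpha_q}\,\cZ_{q,I}\big(\SNR_q\,y/c_q\big).
\end{equation}
Then
\begin{equation}\label{eq:Rt}
\tilde\cR_t=2\pi\lambda_t\int_0^\infty\big[1-\cM_{t,0}(\SNR_t\,y)\big]\frac{\tilde\cG_I^{(t)}(y)}{y}\,dy,
\end{equation}
with
\begin{equation}\label{eq:Gt}
\tilde\cG_I^{(t)}(y)=\int_0^\infty\xi\exp\Big\{-\pi\sum_{q=1}^T\lambda_q\tilde\cZ_I^{(t,q)}(y)\,\xi^{2\alpha_t/\alpha_q}-y\xi^{\alpha_t}\Big\}\,d\xi.
\end{equation}

\emph{Proof}: See Appendix \ref{app:multi}. \hfill$\Box$
\end{theorem}

\begin{remark}
The unit--mean normalization is not essential. The proofs use it only through $\E\{g_b^{2/\alpha_{q(b)}}\}<\infty$, and the gains need not have densities. \hfill$\Box$
\end{remark}

\section{A Closed--Form Example}\label{sec:check}
Since the formulas are unchanged, we refer to \cite[Sec. V]{DGC} for simulations and give only a check by hand. Take Rayleigh fading and $\alpha=4$. If $\varepsilon$ is a unit--mean exponential variable independent of $g$, then $\varepsilon/g$ has density $(1+r)^{-2}$ on $(0,\infty)$. The two constants in (\ref{eq:MT}) are therefore
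\begin{equation}
M=\frac1{1+z},\qquad
K=\int_0^z\frac{\sqrt{z/r}}{(1+r)^2}\,dr=\frac{z}{1+z}+\sqrt z\arctan\sqrt z.
\end{equation}
Their sum is $\cZ_I(z)=1+\sqrt z\arctan\sqrt z$. This is the reciprocal of the noise--free coverage probability found in \cite{ABG}, as it should be.

\section{Conclusion}\label{sec:conclusion}
We have derived the single--tier and multi--tier rate formulas of \cite{DGC} from a race among independent clocks. Capping each clock at the path loss of its BS makes the race select the serving BS. The spatial calculation then reduces to the probability that a disk with a mark--dependent radius contains no BS.

\appendices
\section{Proof of Theorem \ref{thm:single}}\label{app:single}
Put $\delta=2/\alpha\in(0,1)$ and $\ell_b=d_b^\alpha$, so that $\ell_0<\ell_b$ for all $b\ne0$. Then
\begin{equation}
\SINR=\frac{\SNR\,h}{Y},\qquad Y=\ell_0+\SNR\sum_{b\ne0}g_b\frac{\ell_0}{\ell_b}.
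\end{equation}

\emph{Step 1: The logarithm.} For $a\ge0$ and $0<Y\le\infty$, inserting $1/(Y+v)=\int_0^\infty e^{-y(Y+v)}dy$ gives
\begin{equation}\label{eq:log}
\ln\Big(1+\frac aY\Big)=\int_0^a\frac{dv}{Y+v}=\int_0^\infty(1-e^{-ay})\,e^{-yY}\,\frac{dy}{y}.
\end{equation}
Take $a=\SNR\,h$, which is independent of $Y$, and average. This gives (\ref{eq:R}) with $\E\{e^{-yY}\}$ in place of $\cG_I(y)$. It remains to prove that these two are equal. Fix $y>0$ and put $z=\SNR\,y$.

\emph{Step 2: The race.} Give every BS, including BS $0$, an independent unit--mean exponential variable $\varepsilon_b$ and the clock
\begin{equation}\label{eq:clock}
\tau_b=\ell_b\min\Big\{1,\frac{\varepsilon_b}{zg_b}\Big\}.
\end{equation}
Call $b$ \emph{punctual} if $\varepsilon_b\ge zg_b$, so that $\tau_b=\ell_b$, and \emph{early} otherwise. Let $A$ be the first clock of a punctual BS and $C$ the first clock of an early BS. Let $N$ be an independent clock with $\PP\{N>u\}=e^{-yu}$. For a generic mark $(g,\varepsilon)$, define
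\begin{equation}\label{eq:MT}
M=\PP\{\varepsilon\ge zg\}=\cM_I(z)>0,\qquad
K=\E\{(zg/\varepsilon)^\delta;\,\varepsilon<zg\},\qquad Z=M+K.
\end{equation}
The constant $K$ is finite, being at most $z^\delta\,\E\{g^\delta\}\,\Gamma(1-\delta)$.

A BS has $\tau_b\le u$ exactly when it lies in a disk about the origin. The area of this disk is $\pi u^\delta$ if the BS is punctual, and $\pi u^\delta(zg_b/\varepsilon_b)^\delta$ if it is early. By the marking theorem, only finitely many clocks ring in any bounded interval, and
\begin{equation}\label{eq:laws}
\PP\{A>u\}=e^{-\pi\lambda Mu^\delta},\qquad \PP\{C>u\}=e^{-\pi\lambda Ku^\delta}.
\end{equation}
The two classes have disjoint sets of marks, so $A$, $C$, and $N$ are independent. Hence, the event $W=\{A<\min(C,N)\}$ has probability
\begin{equation}\label{eq:first}
\begin{split}
\PP\{W\}&=M\int_0^\infty e^{-yu}e^{-\pi\lambda Zu^\delta}\,d(\pi\lambda u^\delta)
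=\frac MZ\,\PP\{\min(A,C)<N\}\\
&=\frac MZ\Big[1-\int_0^\infty e^{-\pi\lambda Zu^\delta}\,ye^{-yu}\,du\Big].
\end{split}
\end{equation}

\emph{Step 3: The same event in terms of the serving BS.} We always have $\tau_0\le\ell_0\le A$. If BS $0$ is early, then $C\le\tau_0\le A$ and $W$ fails. If it is punctual, then $A=\ell_0$, and every other punctual BS rings later. In that case, $W$ holds exactly when $N>\ell_0$ and $\tau_b>\ell_0$ for all $b\ne0$. Since $\ell_b>\ell_0$, it follows from (\ref{eq:clock}) that
\begin{equation}
W=\{\varepsilon_0\ge zg_0\}\cap\{N>\ell_0\}\cap\bigcap_{b\ne0}\{\varepsilon_b>zg_b\ell_0/\ell_b\}.
\end{equation}
Given the positions and the gains, these events are independent, and their probabilities multiply to $e^{-zg_0}e^{-yY}$. The gain $g_0$ is independent of $Y$ and distributed as $g$, because the association ignores the gains. Therefore,
\begin{equation}\label{eq:second}
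\PP\{W\}=M\,\E\{e^{-yY}\}.
\end{equation}
Compare (\ref{eq:first}) with (\ref{eq:second}), cancel $M$, and substitute $u=\xi^{\alpha/2}$. This shows that $\E\{e^{-yY}\}$ is the right--hand side of (\ref{eq:G}), with $Z$ in place of $\cZ_I(z)$.

\emph{Step 4: The series.} It only remains to check that $K=\cT_I(z)$. For a fixed $x>0$, substitute $\varepsilon=xv$ and expand the second factor of $e^{-xv}=e^{-x}e^{x(1-v)}$:
\begin{equation}\label{eq:series}
\begin{split}
\E\{(x/\varepsilon)^\delta;\,\varepsilon<x\}&=x\int_0^1v^{-\delta}e^{-xv}\,dv
=\sum_{k=0}^\infty\frac{x^{k+1}e^{-x}}{k!}\int_0^1v^{-\delta}(1-v)^k\,dv\\
&=\Gamma(1-\delta)\sum_{k=0}^\infty\frac{x^{k+1}e^{-x}}{\Gamma(2-\delta+k)}.
\end{split}
\end{equation}
The last equality is Euler's beta integral, and both sides vanish at $x=0$. Setting $x=zg$ and averaging over $g$ gives (\ref{eq:T}). \hfill$\Box$

\section{Proof of Theorem \ref{thm:multi}}\label{app:multi}
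Fix $t$ and $y>0$. Put $\delta_q=2/\alpha_q$ and $z_q=\SNR_q\,y/c_q$, and let $\ell_b=d_b^{\alpha_q}/c_q$ for a BS of tier $q$. The serving BS is the one with the smallest $\ell_b$. Since $c_t=1$, on the event $F=\{q(0)=t\}$ we have $\SINR=\SNR_t\,h_t/Y$, where
\begin{equation}
yY=y\ell_0+\sum_{b\ne0}z_{q(b)}\,g_b\frac{\ell_0}{\ell_b}.
\end{equation}
By (\ref{eq:log}) and the independence of $h_t$ from $(F,Y)$, it suffices to prove that $\E\{e^{-yY};F\}=2\pi\lambda_t\tilde\cG_I^{(t)}(y)$.

Define the clocks by (\ref{eq:clock}), with $z_q$ in place of $z$ in tier $q$, and take $N$ as before. Let $A_q$ and $C_q$ be the first punctual and first early clocks of tier $q$. A BS of this tier has $\tau_b\le u$ exactly when it lies in a disk about the origin. The area is $\pi(c_qu)^{\delta_q}$ if the BS is punctual, and $\pi(c_qu)^{\delta_q}(z_qg_b/\varepsilon_b)^{\delta_q}$ if it is early. By the marking theorem and (\ref{eq:series}), the $2T+1$ variables $A_q$, $C_q$, $N$ are independent, with
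\begin{equation}
\PP\{A_q>u\}=e^{-\pi\lambda_q(c_qu)^{\delta_q}\cM_{q,I}(z_q)},\qquad
\PP\{C_q>u\}=e^{-\pi\lambda_q(c_qu)^{\delta_q}\cT_{q,I}(z_q)}.
\end{equation}
Let $W$ be the event that $A_t$ is smaller than the other $2T$ variables. Integrating over the value $u=\xi^{\alpha_t}$ of $A_t$ gives
\begin{equation}\label{eq:firstT}
\begin{split}
\PP\{W\}&=\cM_{t,I}(z_t)\int_0^\infty\exp\Big\{-yu-\pi\sum_{q=1}^T\lambda_q(c_qu)^{\delta_q}\cZ_{q,I}(z_q)\Big\}\,d(\pi\lambda_tu^{\delta_t})\\
&=\cM_{t,I}(z_t)\,2\pi\lambda_t\,\tilde\cG_I^{(t)}(y).
\end{split}
\end{equation}

On the other hand, $\tau_0\le\ell_0\le A_t$. Unless BS $0$ is a punctual BS of tier $t$, one of the competing variables is at most $\tau_0$, and $W$ fails. If BS $0$ is such a BS, then $A_t=\ell_0$, and $W$ holds exactly when $N$ and all the clocks $\tau_b$ with $b\ne0$ exceed $\ell_0$. Thus,
\begin{equation}
W=F\cap\{\varepsilon_0\ge z_tg_0\}\cap\{N>\ell_0\}\cap\bigcap_{b\ne0}\{\varepsilon_b>z_{q(b)}g_b\ell_0/\ell_b\}.
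\end{equation}
Given the positions and the gains, this event has probability $\mathbf{1}_F\,e^{-z_tg_0}e^{-yY}$. Averaging first over $g_0$, which does not enter $Y$, gives $\PP\{W\}=\cM_{t,I}(z_t)\,\E\{e^{-yY};F\}$. Comparing with (\ref{eq:firstT}) and cancelling $\cM_{t,I}(z_t)>0$ completes the proof. \hfill$\Box$

\end{document}
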